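# Random-Mass Dirac Fermions in a Reflectionless Soliton Gas: Mobility Edge and Exact Localization Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve a one-dimensional system of Dirac fermions whose mass is a stationary, mixing gas of solitons and anti-solitons. The disorder strength and the correlation length are arbitrary. The typical localization length and the density of states are obtained at all energies in terms of Legendre functions. We prove that there is a nonzero mobility edge. Below it every eigenfunction decays exponentially at the calculated rate, and above it the spectrum is purely absolutely continuous. The localization length diverges logarithmically at the band center and with exponent $1/2$ at the edge. The critical imaginary vector potential follows exactly.

---

Whether correlations in the disorder can overcome Anderson localization [1] in one dimension is a long-standing question. The random-mass Dirac fermion is a natural place to ask it, because its localization length already diverges at the band center. The model has been solved for white noise [2] and for a telegraphic mass [3], and in both cases that length is finite at every $E\ne0$. Takeda and Ichinose [4] computed the typical and mean localization lengths numerically, as functions of energy and correlation length, by the method of Hatano and Nelson [5]. They saw delocalization only at $E=0$, but expected a mobility edge $E_c>0$ for a suitably correlated mass. Their later simulations with power-law correlations found none [6].

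The mobility edges reported for correlated chains rest on non-stationary potentials [7] or on second-order perturbation theory [8]. Exact edges are known in quasiperiodic models [9], whose correlations do not decay. Kotani's theorem [10] excludes absolutely continuous spectrum unless the disorder on a half-line determines it everywhere. The published examples known to us reach weak mixing; they are due to Avila [11] and, for Dirac operators, to Davis *et al.* [12].

In this paper we construct a mixing random mass with a true mobility edge and calculate its localization length exactly. We borrow the description of a reflectionless potential by one analytic function [13], the Schur flow and its product Gibbs measures [14], and Kotani's spectral averaging [15].

We consider the Hamiltonian $h=-i\sigma^z(\partial_x+g)+m(x)\sigma^y$ on the whole line, where $g$ is an imaginary vector potential. After a constant rotation of the spinor, the Dirac equation is
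$$u'+(g+m)u=Ev,\qquad -v'+(m-g)v=Eu. \tag{1}$$
Since $g$ only multiplies solutions by $e^{-gx}$, we put $g=0$ until the end. Let $T_x(E)$ be the transfer matrix from $0$ to $x$ and $\gamma(E)=\lim|x|^{-1}\ln\|T_x(E)\|$ the Lyapunov exponent. The typical localization length is $\xi_t=1/\gamma$. The number of states per unit length between $0$ and $E$ is $N(E)$, and $\langle\cdot\rangle$ is the ensemble average.

The mass is defined by the Schur flow on a half-lattice, with the coordinate $x$ playing the role of time:
$$m(x)=\alpha_0(x),\qquad \alpha_n'=(1-\alpha_n^2)(\alpha_{n+1}-\alpha_{n-1})\quad(n\ge0),\qquad \alpha_{-1}\equiv0. \tag{2}$$
For a parameter $\beta>0$, the initial values $\alpha_n=\alpha_n(0)\in(-1,1)$ are independent, with density
$$\text{const}\times(1-\alpha^2)^{\beta-1}. \tag{3}$$
For small $\beta$ the $\alpha_n$ are mostly near $\pm1$, and $\alpha_1=\pm1$ gives the kink $m=\pm\tanh(x-x_0)$. One may therefore picture $m$ as a telegraphic mass with rounded steps.

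**Theorem.** *Let $\beta>0$.*

*(a) The process $m$ is stationary and mixing, with $|m|<1$ and $\langle m\rangle=0$. Its correlation function $C(x)=\langle m(0)m(x)\rangle$ tends to zero, and*
$$C(0)=\frac1{2\beta+1},\qquad \lim_{L\to\infty}\int_0^LC(x)\,dx=\frac1{2\beta}.$$

*(b) At every real energy, $\gamma(E)-i\pi N(E)=\Omega(E+i0)$, where*
$$\Omega(E)=\kappa-\frac{Q_\beta(\kappa)}{Q_{\beta-1}(\kappa)},\qquad \kappa=\sqrt{1-E^2},\quad \operatorname{Re}\kappa>0, \tag{4}$$
*and $Q_\nu$ is the Legendre function of the second kind. Put $\mathcal M=\mathsf Q_{\beta-1}^2+\frac{\pi^2}{4}\mathsf P_{\beta-1}^2$, with $\mathsf P,\mathsf Q$ the Legendre functions on $(-1,1)$. For $0<E<1$,*
$$N(E)=\frac1{2\beta\mathcal M(\kappa)},\qquad \gamma(E)=\frac{E^2\mathcal M'(\kappa)}{2\beta\mathcal M(\kappa)}=\frac{\kappa E\,N'(E)}{2\beta N(E)}>0. \tag{5}$$
*The function $\gamma$ is even and vanishes at $E=0$ and for $|E|\ge1$.*

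*(c) Almost surely the spectrum is $\mathbb R$. In $[-1,1]$ it is pure point, and every eigenfunction $\Psi$ of energy $E$ obeys $|x|^{-1}\ln|\Psi(x)|\to-\gamma(E)<0$ as $x\to\pm\infty$. For $|E|>1$ it is purely absolutely continuous, and*
$$\sup_x\|T_x(E)\|\le\sqrt{\frac{|E|+1}{|E|-1}}. \tag{6}$$

Units are restored by replacing $m(x)$ with $\bar m\,m(\bar mx)$. As in Ref. [4], define the strength $A$ and correlation length $\tilde\lambda$ by $\int_0^\infty C=A$ and $C(0)=A/\tilde\lambda$. Part (a) gives $A=\bar m/2\beta$ and $A\tilde\lambda=(2\beta+1)/4\beta^2$. Hence every pair $A,\tilde\lambda>0$ occurs, and the mobility edge lies at
$$E_c=\bar m=\frac{1+\sqrt{1+4A\tilde\lambda}}{2\tilde\lambda}. \tag{7}$$
The proofs are given for $\bar m=1$.

We first check stationarity. With $\alpha_n=\tanh s_n$, Eq. (2) reads $s_n'=\alpha_{n+1}-\alpha_{n-1}$. The vector field in (2) is polynomial on $\ell^\infty$, and $|s_n'|\le2$. So the solution exists for all $x$, is analytic in $x$, and is smooth in the initial data.

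Truncate the system by setting $\alpha_J\equiv0$. The truncated flow preserves $\prod ds_n$ and $\sum\ln\cosh s_n$. It therefore preserves the law $\prod\cosh^{-2\beta}s_n\,ds_n$, which is (3). Gronwall's inequality with weights $e^{-n}$ shows that truncation changes $\alpha_n(x)$ by at most $ce^{n-J+c|x|}$, so the full flow preserves (3) too. Writing $\partial_n=\partial/\partial s_n(0)$, we have the integration-by-parts rule
$$\langle\partial_nX\rangle=2\beta\langle\alpha_nX\rangle. \tag{8}$$
Taking $n=0$ and $X=\alpha_0$ gives $C(0)$.

Let us now solve the Dirac equation. For $0<|z|<1$ put
$$E=\frac{z-z^{-1}}{2i},\qquad \kappa=\frac{z+z^{-1}}2 .$$
The half-disk $\operatorname{Re}z>0$ corresponds to $\operatorname{Im}E>0$, its circular boundary to $-1<E<1$, and the imaginary diameter to real $|E|>1$. At each $x$ define Schur functions by
$$f_n=\frac{\alpha_n+F_{n+1}}{1+\alpha_nF_{n+1}},\qquad F_n=zf_n. \tag{9}$$
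Each step contracts hyperbolic distances by the factor $|z|$. Thus (9) defines analytic functions on the disk with real Taylor coefficients and $|F_n|\le|z|$. The influence of $\alpha_{n+j}$ on $f_n$ is $O(|z|^j)$. We write $F=F_0$, and a superscript $\flat$ means $z\to-z$.

**Lemma 1.** $F'=-2iEF-m(1-F^2)$.

*Proof.* Consider the power series
$$\Delta_n=F_n'-(z^{-1}-z)F_n+\alpha_n(1-F_n^2)+\alpha_{n-1}(z-z^{-1}F_n^2).$$
Equation (9) says $\operatorname{artanh}f_n=s_n+\operatorname{artanh}F_{n+1}$, and it implies
$$\frac{f_n-\alpha_n}{1-f_n^2}=\frac{F_{n+1}(1+\alpha_nF_{n+1})}{1-F_{n+1}^2},\qquad \frac{f_n(1-\alpha_nf_n)}{1-f_n^2}=\frac{\alpha_n+F_{n+1}}{1-F_{n+1}^2}.$$
Differentiating the first relation in $x$ and using these two identities gives
$$\Delta_n=z\,\frac{1-f_n^2}{1-F_{n+1}^2}\,\Delta_{n+1}.$$
So $\Delta_0$ is divisible by every power of $z$, and vanishes. ∎

In the variables $p=u+iv$ and $q=u-iv$, Eq. (1) becomes
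$$p'=-iEp-mq,\qquad q'=iEq-mp.$$
Let $\sigma$ be the matrix that exchanges $p$ and $q$, so that $\sigma T_x(E)\sigma=T_x(-E)$. For vectors $a,b$ write
$$a\wedge b=a_1b_2-a_2b_1,\qquad \{a,b\}=\sigma a\wedge b=a_2b_2-a_1b_1.$$
By Lemma 1 we have two solutions,
$$\psi=q\binom F1,\qquad \phi=\sigma\psi^\flat=q^\flat\binom1{F^\flat},\qquad \frac{q'}q=iE-mF. \tag{10}$$
Their Wronskian is $D=\phi\wedge\psi=qq^\flat(1-W)\neq0$, where $W=FF^\flat$. Moreover,
$$(|q|^2-|p|^2)'=-2\operatorname{Im}E\,(|q|^2+|p|^2). \tag{11}$$
Hence for $\operatorname{Im}E>0$ the solution $\psi$ decays at $+\infty$ and $\phi$ decays at $-\infty$. The Green function at coinciding points has trace
$$\operatorname{tr}G(E)=i\,\frac{1+W}{1-W}. \tag{12}$$
At $x=0$, its imaginary part is $\pi$ times the Poisson integral of the trace $\mu_\alpha$ of the spectral matrix measure.

The extended states are now immediate. For real $|E|>1$ we have $z=iy$, $F^\flat=\bar F$ and $W=|F|^2\le y^2<1$. The function (12) continues analytically through these energies, so $\mu_\alpha$ has a positive analytic density there. By (11), $|q|^2(1-|F|^2)$ is constant in $x$, and we normalize it to $1$. The matrix with columns $\phi,\psi$ then has determinant $1$ and squared norm $(1+|F|)/(1-|F|)$. Therefore $\|T_x\|\le(1+|y|)/(1-|y|)$, which is (6).

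We turn to the decay of correlations. The key is an exact formula for the response of the mass to one initial value. At $x=0$ define
$$w_0=-F^\flat,\qquad w_{j+1}=\frac{\alpha_j+zw_j}{1+\alpha_jzw_j},\qquad \nu_n(z)=\frac{f_n+zw_n}{1+zw_nf_n}. \tag{13}$$
For $0<y<1$ put
$$k(x,y)=\frac{1-y^2}{y(1+y^2)}\,\frac{\operatorname{Im}F(x,iy)}{1-|F(x,iy)|^2},\qquad\text{so that } |k|\le1.$$

**Lemma 2.** *For $x\ge0$,*
$$\partial_n\int_0^xm=1-\frac4\pi\int_0^1\operatorname{Re}\nu_n(iy)\,k(x,y)\,dy+R_n(x),\qquad |R_n(x)|\le c_n\,\epsilon(x). \tag{14}$$
*Here $\epsilon(x)$ is non-random and decreases to zero. The factor $c_n$ is a continuous function of $\alpha_0,\dots,\alpha_{n-1}$, and $c_0$ is a constant.*

*Proof.* Write $\delta=\partial_n$. Put
$$L_j=\operatorname{diag}(z,1)\,e^{s_j\sigma},\qquad Y=L_0\cdots L_{n-1}\operatorname{diag}(z,1),$$
and normalize $\psi(0)=L_0\cdots L_n(F_{n+1},1)^T$. Then $\delta\psi(0)=X\psi(0)$ with $X=Y\sigma Y^{-1}$. This matrix is a traceless Laurent polynomial in $z$, with $X(1/z)=\sigma X(z)\sigma$ and $X(1)=\sigma$. The row vector $(-F^\flat,1)L_0\cdots L_{n-1}$ is proportional to $(w_n,1)$. It follows that, at $x=0$,
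$$\phi\wedge\delta\psi=\nu_nD,\qquad \delta\ln D=\nu_n+\nu_n^\flat. \tag{15}$$

At a general point, $\delta\psi=\mathcal G\psi$ with $\mathcal G=(\delta T_x)T_x^{-1}+T_xXT_x^{-1}$. The function $\Lambda(z)=\operatorname{tr}(\sigma\mathcal G)$ is analytic for $z\ne0$ and satisfies $\Lambda(1/z)=\Lambda(z)$. At $z=1$ we have $T_x=\exp(-\sigma\int_0^xm)$, so $\Lambda(1)=2-2\int_0^x\delta m$.

Let $\Gamma$ be the broken line $-i\to\frac12\to i$. Together with its image under $z\to1/z$, it encircles $z=1$ clockwise. The form
$$\frac{dE}E=\frac{z^2+1}{z^2-1}\,\frac{dz}z$$
is invariant under this map. Therefore
$$1-\int_0^x\delta m=\frac i{2\pi}\int_\Gamma\Lambda\,\frac{dE}E. \tag{16}$$

To evaluate $\Lambda$, introduce the symmetric form $B(a,b)=\mathcal Ga\wedge b$. For two solutions $a,b$, Duhamel's formula gives
$$B(a,b)=Xa(0)\wedge b(0)-\int_0^x\delta m\,\{a,b\}.$$
In the basis $\phi,\psi$,
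$$\Lambda=-D^{-2}\big(B(\psi,\psi)\{\phi,\phi\}-2B(\psi,\phi)\{\phi,\psi\}+B(\phi,\phi)\{\psi,\psi\}\big).$$
Put $K=\{\phi,\psi\}/D=(F^\flat-F)/(1-W)$, which is odd in $z$. The three coefficients are
$$B(\psi,\psi)=q^2\delta F,\qquad \frac{B(\psi,\phi)}D=-\nu_n-\int_0^x\delta m\,K,\qquad B(\phi,\phi)=r-(q^2\delta F)^\flat,$$
where
$$r=\big(X(-z)-X(1/z)\big)\psi^\flat(0)\wedge\psi^\flat(0).$$
With $e=\delta F\,(1-(F^\flat)^2)/(1-W)^2$, we obtain
$$H:=\Lambda+\frac{r\{\psi,\psi\}}{D^2}=e+e^\flat-2K\int_0^x\delta m\,K-2\nu_nK. \tag{17}$$
The function $\delta F$ is analytic in the disk and vanishes at $0$, because its difference quotients converge uniformly on circles. So $H$ is analytic in the disk, $H(0)=0$, and the odd part of $H$ is $-(\nu_n+\nu_n^\flat)K$.

We next bound the term containing $r$ when $\operatorname{Re}z\ge0$ and $|z|\ge\frac14$. Since $-z=1/z$ at $z=\pm i$, we have $|r|\le c_n|z^2+1|\,|q^\flat(0)|^2$. By (11),
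$$(1-|z|^2)\,|q(x)|^2\le e^{-2x\operatorname{Im}E}\,|q(0)|^2\,(1-|F(0,z)|^2).$$
Also $|1-W|^2\ge(1-|F|^2)(1-|F^\flat|^2)$. Together these give
$$\left|\frac{r\{\psi,\psi\}}{D^2}\right|\le\frac{2c_n|z^2+1|}{(1-|z|^2)^2}\,e^{-2x\operatorname{Im}E}. \tag{18}$$
In the triangle with vertices $\pm i,\frac12$, the ratio $|z^2+1|/(1-|z|^2)$ is bounded, and $dE/E$ supplies another factor $z^2+1$. Hence
$$R_n=\frac i{2\pi}\int_\Gamma\frac{r\{\psi,\psi\}}{D^2}\,\frac{dE}E$$
is bounded by a multiple of $c_n\int_\Gamma e^{-2x\operatorname{Im}E}|dz|$, which decreases to zero.

The same estimate shows that $H\,dE/E$ is bounded in the triangle. We may therefore move its contour to the imaginary diameter, where only the odd part of $H$ contributes. On $z=iy$,
$$\nu_n+\nu_n^\flat=2\operatorname{Re}\nu_n,\qquad K=\frac{-2i\operatorname{Im}F}{1-|F|^2},\qquad \frac{dE}E=-\frac{(1-y^2)\,dy}{y(1+y^2)}.$$
Substitution in (16) gives (14). ∎

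We also need a bound on $\nu_n$ that is uniform in $n$. The function $P=(1-\alpha_n^2)D$ is a nonzero polynomial of degree at most two in $\alpha_n$. By (15),
$$|2\operatorname{Re}\nu_n(iy)|\le2+|P'/P|\le2+2/d,$$
where $d$ is the distance from $\alpha_n$ to the roots of $P$. Under (3), the probability that $d<t$ is at most $ct^{\beta_1}$, with $\beta_1=\min(\beta,1)$. Also $|\nu_n(iy)|\le2/(1-y)$. Averaging over $\alpha_n$ alone, with the other variables fixed arbitrarily, we get
$$\big\langle|\operatorname{Re}\nu_n(iy)|\big\rangle_{\alpha_n}\le c\,(1-y)^{\beta_1/2-1}. \tag{19}$$
The right side is integrable in $y$.

We can now prove (a). Let $\Theta$ be a smooth, compactly supported function of finitely many integrals $\int_0^{a_j}m$ with $a_j>0$, and let $\Theta_x$ be its translate by $x$. Such functions are dense in $L^2$, because $m$ determines every $\alpha_n$ through (2). By (14),
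$$\partial_n\Theta_x=\int_0^1\operatorname{Re}\nu_n(iy)\,Z_x(y)\,dy+O(c_n\epsilon(x)),$$
where $Z_x$ is uniformly bounded and does not depend on $n$. From any sequence $x\to\infty$, extract a subsequence along which $\Theta_x\to\eta$ and $Z_x\to\zeta$ in the weak-∗ sense in $L^\infty$. It suffices to show that $\eta$ is constant.

Let $\chi(\alpha_n)$ be smooth and compactly supported in $(-1,1)$, and put $\chi^*=2\beta\alpha_n\chi-\partial_n\chi$. Then $\langle\chi^*\rangle=0$, and every smooth, compactly supported function of mean zero arises in this way. For any bounded $b$ that does not depend on $\alpha_n$, Eqs. (8) and (19) give
$$\langle\eta\,b\,\chi^*\rangle=\int_0^1\big\langle b\,\chi\operatorname{Re}\nu_n(iy)\,\zeta(y)\big\rangle\,dy. \tag{20}$$
This holds first when $bc_n$ is bounded, and then in general by dominated convergence.

Take $b=b_1b_2$. Here $b_1$ depends on a fixed finite set of the $\alpha_j$, and $b_2$ is a fixed function of finitely many neighbors of $\alpha_n$. Let $n\to\infty$. The left side of (20) tends to zero, since $\eta$ is approximated in $L^1$ by functions of finitely many variables.

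On the right side, contraction shows that $\nu_n(iy)$ is uniformly approximated by functions of the variables near $\alpha_n$. Let $\nu_\infty$ be given by (13) at site $0$ of a two-sided independent sequence, with the recursion for $w$ started at $-\infty$. It inherits the bound (19). Dominated convergence and the arbitrariness of $b_2$ yield
$$\int_0^1\big\langle\chi(\alpha_0)\operatorname{Re}\nu_\infty(iy)\big\rangle_{\alpha_0}\,\langle b_1\zeta(y)\rangle\,dy=0$$
for almost all values of the remaining variables. By (19) the integral is continuous in those variables in the product topology, so it vanishes for all their values.

Set them all to zero except $\alpha_{2j}=t$, where $j\ge1$. Then
$$\nu_\infty=\frac{\alpha_0+tz^{2j}}{1+\alpha_0tz^{2j}}.$$
Differentiating at $t=0$, with $\chi\ge0$, gives $\int_0^1y^{2j}\langle b_1\zeta(y)\rangle\,dy=0$ for all $j\ge1$. By the Weierstrass theorem and the arbitrariness of $b_1$, we get $\zeta=0$. Equation (20) now says that $\eta$ does not depend on any single $\alpha_n$. Kolmogorov's zero-one law makes it constant, and mixing is proved.

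Finally, $\operatorname{Re}\nu_0(iy)=(1+y^2)k(0,y)$. Equations (8) and (14) give
$$2\beta\int_0^LC=1-\frac4\pi\int_0^1(1+y^2)\langle k(0,y)k(L,y)\rangle\,dy+o(1).$$
The function $k$ is odd under $\alpha\to-\alpha$, so it has mean zero. The integral tends to zero by mixing, which completes (a).

Let us turn to the localization length. Put
$$\Omega=-iE+\langle mF\rangle.$$
By (10) and the ergodic theorem, almost surely
$$\ln q=-\Omega x+o(x),\qquad \ln q^\flat=\Omega x+o(x)\qquad(x\to\pm\infty). \tag{21}$$
The second relation follows from the constancy of $D$. Both hold for all $z$ at once, by equicontinuity. For $\operatorname{Im}E>0$ we conclude, using (11), that
$$\gamma(E)=\operatorname{Re}\Omega(E)\ge\operatorname{Im}E. \tag{22}$$
Lemma 1 also gives
$$\left(\frac{F^\flat\,\partial_EF}{1-W}\right)'=-m\,\partial_EF-\frac{2iW}{1-W}.$$
Averaging, we recover the Johnson–Moser relation [16], $d\Omega/dE=-\langle\operatorname{tr}G\rangle$.

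To calculate $\Omega$, take $0<z<1$. Given $f_1=t$, the variable $f_0=f$ has density
$$\text{const}\times(1-f^2)^{\beta-1}(1-z^2t^2)^\beta(1-ztf)^{-2\beta},$$
with a constant independent of $t$. This kernel satisfies detailed balance with respect to
$$\frac{(1-f^2)^{\beta-1}(1-z^2f^2)^{-\beta}}{\mathcal Z(z)},\qquad \mathcal Z(z)=\int_{-1}^1\frac{(1-f^2)^{\beta-1}}{(1-z^2f^2)^\beta}\,df. \tag{23}$$
The invariant law is unique by contraction, so (23) is the law of $f_0$. Invariant laws of this kind are familiar for random continued fractions [17].

Since $\partial_0f_0=1-f_0^2$, Eq. (8) gives $\langle mF\rangle=z\langle1-f_0^2\rangle/2\beta$. Integrating the $f$-derivative of $f(1-f^2)^\beta(1-z^2f^2)^{-\beta}$ over $(-1,1)$, we find
$$\langle1-f_0^2\rangle=2\beta(1-z^2)\Big\langle\frac{f_0^2}{1-z^2f_0^2}\Big\rangle=\frac{(1-z^2)\mathcal Z'}{z\mathcal Z}.$$
Euler's integral and the hypergeometric representation of $Q_\nu$ [18] give
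$$z^\beta\mathcal Z=\frac{\sqrt\pi\,\Gamma(\beta)}{\Gamma(\beta+\frac12)}\,z^\beta\,{}_2F_1(\tfrac12,\beta;\beta+\tfrac12;z^2)=Q_{\beta-1}(\kappa).$$
Therefore
$$\Omega=\frac{1-z^2}{2\beta}\frac{d}{dz}\ln(z^\beta\mathcal Z)=\frac{(1-\kappa^2)\,Q_{\beta-1}'(\kappa)}{\beta\,Q_{\beta-1}(\kappa)}. \tag{24}$$
The recurrence $(1-\kappa^2)Q'_{\beta-1}=\beta(\kappa Q_{\beta-1}-Q_\beta)$ turns this into (4). The identity extends to $\operatorname{Im}E>0$ by analyticity.

For $0<E<1$, the boundary value of $Q$ is $\mathsf Q+\frac{i\pi}2\mathsf P$. It never vanishes, because $\mathsf P\mathsf Q'-\mathsf P'\mathsf Q=1/(1-\kappa^2)$. Thus $\Omega$ extends continuously to the real axis, with $\Omega(0)=0$. Its imaginary part there is $-\pi N$, by the Johnson–Moser relation. Its real part is $\gamma$ at every real energy, because $\gamma$ is subharmonic [16] and so equals the limit of its averages over small disks. Separating real and imaginary parts in (24) gives the equalities in (5).

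Suppose that $\gamma(E)=0$ for some $0<E<1$. Then (22) and the Cauchy–Riemann equations give $\pi N'(E)\ge1$, and (5) gives $\gamma(E)>0$, a contradiction. Together with (6), this proves (b). It also shows that $N$ is continuous and strictly increasing. So almost surely the spectrum is $\mathbb R$, and $0,\pm1$ are not eigenvalues.

It remains to show that the states below the edge are localized. By the symmetry $E\to-E$ we may take $0<E<1$. Let $\mathcal B(\alpha)$ be the set of such energies at which $|x|^{-1}\ln\|T_x(E)\|$ fails to converge to $\gamma(E)$ as $|x|\to\infty$. Almost surely it has Lebesgue measure zero, by the Furstenberg–Kesten and Fubini theorems.

We must prove that $\mu_\alpha(\mathcal B(\alpha))=0$. The usual argument [15] varies the potential on a bounded interval, which is impossible for an analytic mass. We vary $\alpha_0$ and $\alpha_1$ instead. This changes $m$ on the whole line, but it does not change $\mathcal B$.

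**Lemma 3.** *If $\alpha$ and $\tilde\alpha$ both satisfy (21) and agree for $n\ge2$, then $\mathcal B(\alpha)=\mathcal B(\tilde\alpha)$.*

*Proof.* The matrix $V(z)=\tilde L_0\tilde L_1(L_0L_1)^{-1}$ has determinant $1$ and maps $\psi(0)$ to a multiple of $\tilde\psi(0)$. The function $z(E)=\kappa+iE$ is analytic in the plane cut along $(-\infty,-1]\cup[1,\infty)$. Hence so is
$$U_x(E)=\tilde T_x(E)\,V(z(E))\,T_x(E)^{-1}.$$

Let $\operatorname{Im}E>0$. The frames $(F,1)^T,(1,F^\flat)^T$ are bounded in $x$, as are their inverses. In these frames $T_x$ and $\tilde T_x$ are diagonal, and $V$ is upper triangular. By (21), the diagonal entries of $U_x$ are at most $e^{o(x)}$ as $x\to+\infty$, and its off-diagonal entry is at most $e^{-2\gamma x+o(x)}$. So $x^{-1}\ln\|U_x(E)\|\to0$. The same is true for $\operatorname{Im}E<0$, since $U_x(-E)=\sigma U_x(E)\sigma$.

For $x\ge1$, the functions $x^{-1}\ln\|U_x\|$ are subharmonic, nonnegative and locally uniformly bounded. The mean value inequality on disks and dominated convergence show that they tend to zero at *every* $E\in(-1,1)$. Since $\|U_x^{-1}\|=\|U_x\|$, we obtain
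$$\ln\|\tilde T_x\|-\ln\|T_x\|=o(x).$$
For $x\to-\infty$, repeat the argument with $\sigma V(-z)\sigma$, which maps $\phi(0)$ to a multiple of $\tilde\phi(0)$. ∎

**Lemma 4.** *Fix $\alpha_n$ for $n\ge2$. The integral of $\mu_\alpha$ over $(\alpha_0,\alpha_1)$ in a compact subset of $(-1,1)^2$ is absolutely continuous on $(0,1)$.*

*Proof.* By (12), it suffices to bound the integral of $(1-|W|^2)/|1-W|^2$ uniformly for $z$ near a compact part of the arc $z=e^{i\theta}$, $0<\theta<\pi/2$. Regard $W$ as a smooth function of $\alpha_0,\alpha_1,z$ and of $a_\pm=F_2(\pm z)$, where $a_\pm$ range over the closed disk. By (9), $1-|W|$ is comparable to
$$d=(1-|z|)+(1-|a_+|)+(1-|a_-|),$$
which does not depend on $\alpha_0,\alpha_1$.

By compactness we may work near one point, and only points with $W=1$ matter. There all the functions in (9) have modulus one, and $f_0^\flat=-\bar z\bar F$. Hence
$$\partial_0\ln W=-2i\operatorname{Im}(f_0+f_0^\flat)=-4i\cos\theta\,\operatorname{Im}F.$$
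If this vanishes, then $F=\pm1$ and $f_0=-f_0^\flat=\pm\bar z$. On the circle, (9) gives
$$\partial_1\ln F=-2i\,\frac{\operatorname{Im}\big(\bar z(f_0-2\alpha_0+\alpha_0^2\bar f_0)\big)}{1-\alpha_0^2}.$$
Adding the same expression at $-z$, we find
$$\partial_1\ln W=\pm\frac{4i\sin2\theta}{1-\alpha_0^2}\ne0.$$

So near the point, $\operatorname{Im}W$ has a derivative bounded away from zero in one of the two variables. The integrand is at most $c\,d/(d^2+(\operatorname{Im}W)^2)$, and its integral in that variable is bounded. ∎

For almost every choice of $(\alpha_n)_{n\ge2}$, Lemma 3 shows that $\mathcal B(\alpha)$ is one and the same Lebesgue null set for almost all $(\alpha_0,\alpha_1)$. Lemma 4 then gives $\mu_\alpha(\mathcal B(\alpha))=0$ almost surely.

We finish with two standard results [19]. By the Oseledets–Ruelle theorem, at an energy outside $\mathcal B$ there is, at each end of the line, one solution decaying at the exact rate $\gamma(E)$. Every independent solution grows at that rate. By Schnol's theorem, $\mu_\alpha$-almost every energy has a polynomially bounded solution, which must then decay at both ends. So $\mu_\alpha$ is pure point on $(0,1)$. Every eigenvalue carries positive $\mu_\alpha$-mass and therefore lies outside $\mathcal B$. This proves (c) and the Theorem.

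Let us read off the two divergences of the localization length. Near the band center we use the logarithmic expansion of $\mathsf Q_{\beta-1}$ at $\kappa=1$ [18]. In physical units,
$$\xi_t(E)=\frac1{2A}\Big(\ell+\frac{\pi^2}{4\ell}\Big)+O(E^2\ell^2),\qquad \ell=\ln\frac{4A}{|E|}-\gamma_{\rm E}+\Big(\ln\beta-\frac{\Gamma'(\beta)}{\Gamma(\beta)}\Big), \tag{25}$$
where $\gamma_{\rm E}$ is Euler's constant. Also $|N|\sim A/\ell^2$, which is the Dyson singularity.

The leading logarithm does not depend on $\tilde\lambda$, as was observed numerically for the telegraphic mass [4]. The correlation length enters through the last bracket in (25), which is positive and increases with $A\tilde\lambda$. In the white-noise limit $\beta\to\infty$ at fixed $A$, this bracket vanishes and $E_c\to\infty$. The Legendre functions become Bessel functions, and (5) reduces to the solution of Ref. [2].

Near the mobility edge we again put $\bar m=1$. Legendre's equation and (24) give
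$$\frac{d\Omega}{d\kappa}=1-\beta-\frac{\beta\,\Omega^2}{1-\kappa^2}.$$
Let $G_\beta=\Gamma(\frac{\beta+1}2)/\Gamma(\frac\beta2)$. The values of $\mathsf P$ and $\mathsf Q$ at zero give $N(1)=2G_\beta^2/\pi\beta$. Hence
$$\xi_t(E)\sim\frac1{c_\beta\sqrt{1-E^2}}\quad(|E|\uparrow1),\qquad c_\beta=1-\beta+\frac{4G_\beta^4}\beta. \tag{26}$$
Clearly $c_\beta>0$ for $\beta\le1$. For $\beta>1$, positivity follows from Watson's inequality $G_\beta^2>\beta/2-1/4$ [20]. The critical exponent is therefore $1/2$ for every correlation length.

We now restore the imaginary vector potential. By (c), the state $e^{-gx}\Psi$ is normalizable for $|g|<\gamma(E)$ and is not normalizable for $|g|>\gamma(E)$. The Hatano–Nelson threshold of every localized state is thus exactly $g_c=\gamma(E)$.

For $\beta=1$, where the $\alpha_n$ are uniformly distributed, the solution is elementary:
$$\Omega=\frac1{\operatorname{artanh}(1/\kappa)},\qquad \xi_t=\frac1{g_c}=t+\frac{\pi^2}{4t}\quad\text{at } |E|=\frac1{\cosh t}.$$
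For $0<g<1/\pi$, the surviving localized states fill the window $t_-<t<t_+$, with
$$t_\pm=\frac{1\pm\sqrt{1-\pi^2g^2}}{2g}.$$
None survives for $g>1/\pi$.

We conclude that a stationary random mass with decaying correlations can have a nonzero mobility edge, as anticipated in Ref. [4]. The strength and correlation length alone do not decide the matter, since the telegraphic mass with the same $A$ and $\tilde\lambda$ has no edge [3]. There is no conflict with Kotani's theorem, because the present mass is analytic and so is determined by its values on a half-line. We have not determined the rate at which $C(x)$ decays, nor the mean localization length [21] below the edge.
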